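\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Po}{\mathrm{Po}}

\title{Hamilton cycles in irregular graphs perturbed by a random 2-factor: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph with minimum degree $d\ge1$. We determine asymptotically the largest bound on the maximum degree of $G$ which guarantees that the union of $G$ with a uniformly random $2$-factor is Hamiltonian with high probability. It is $2d\sqrt{\gamma_d\,n/\log n}$, where $\gamma_d=\max_{x>0}\bigl(2x(1-e^{-2dx})-x^2\bigr)$, and $d$ may be constant or grow with $n$. This extends a theorem of Henderson, Longbrake, Mao and Morawski on regular graphs and answers their question on irregular ones.
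\end{abstract}

\section{Introduction}

A graph is \emph{Hamiltonian} if some cycle, called a \emph{Hamilton cycle}, passes through all of its vertices. Dirac \cite{Dirac} showed that minimum degree $n/2$ forces an $n$-vertex graph to be Hamiltonian. Random graphs need far fewer edges. The binomial random graph is Hamiltonian w.h.p.\footnote{That is, with probability $1-o(1)$ as $n\to\infty$.} once its average degree is a large multiple of $\log n$ \cite{Posa}, and so is the random $d$-regular graph $G_{n,d}$ for each fixed $d\ge3$ \cite{RW}.

Bohman, Frieze and Martin \cite{BFM} combined the two settings by adding random edges to a deterministic graph; see \cite{MY} for a recent sharp result in their model. Espuny D\'iaz and Gir\~ao \cite{EG} added a uniformly random $2$-factor $F\sim G_{n,2}$ instead, and showed that $G\cup F$ is Hamiltonian w.h.p.\ when $\delta(G)\ge n^{3/4+o(1)}$. (Random clique factors are treated in \cite{MYZ}.) Dragani\'c and Keevash \cite{DK} lowered this to $(1+\eps)\sqrt{n\log n/2}$, which is the correct order of magnitude.

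Much smaller degrees suffice if they are balanced. It is shown in \cite{DK} that $\delta(G)=\omega(\log^3n)$ is enough when $\Delta(G)=O(\delta(G))$. Henderson, Longbrake, Mao and Morawski \cite{HLMM} then proved that $G\cup F$ is Hamiltonian w.h.p.\ for every $d$-regular $G$ with $d\ge2$; the case $d=1$ follows from contiguity. They suggested that $\delta(G)\ge2$ and $\Delta(G)=o(\delta(G)\log n)$ should be enough, and asked whether still weaker assumptions suffice.

\begin{question}[see Section 5 of \cite{HLMM}]
How irregular may $G$ be if $G\cup F$ is to be Hamiltonian w.h.p.?
\end{question}

We find the sharp answer for every value of the minimum degree. Put
\[
\gamma_d=\max_{x>0}\bigl(2x(1-e^{-2dx})-x^2\bigr),\qquad
\Delta^*(n,d)=2d\sqrt{\frac{\gamma_d\,n}{\log n}}.
\]

\begin{thm}\label{thm:main}
Fix $\eps\in(0,1)$, let $d=d(n)\ge1$ be an integer, and let $F\sim G_{n,2}$.
\begin{enumerate}[label=(\roman*)]
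\item If $G$ is a graph on the same vertex set with $\delta(G)\ge d$ and $\Delta(G)\le(1-\eps)\Delta^*(n,d)$, then w.h.p.\ $G\cup F$ is Hamiltonian.
\item If $(1+\eps)\Delta^*(n,d)\le n$, then there is a graph $G$ with $\delta(G)=d$ and $\Delta(G)\le(1+\eps)\Delta^*(n,d)$ such that w.h.p.\ $G\cup F$ is not Hamiltonian.
\end{enumerate}
\end{thm}

We have $2\sqrt{\gamma_1}\approx1.729$, $2\sqrt{\gamma_2}\approx1.966$ and $1-2e^{-2d}\le\gamma_d<1$. For example, part (i) applies to every graph with no isolated vertex and maximum degree at most $1.72\sqrt{n/\log n}$.

The bound on $\Delta(G)$ becomes vacuous at $d\sim\frac12\sqrt{n\log n}$, which is below the threshold stated in \cite{DK} by a factor $\sqrt2$. The reason is that the cycle count in \cite{DK} is that of a random permutation. A uniformly random $2$-factor has half as many cycles (Lemma~\ref{lem:cycles}).

We deduce part (i) from the following statement, which allows $G$ to have vertices of any degree.

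\begin{thm}\label{thm:digraph}
Fix $\eps\in(0,1)$ and an integer $d\ge1$. Suppose that each vertex of an $n$-vertex graph $G$ can select $d$ of its neighbors so that no vertex is selected more than $(1-\eps)\Delta^*(n,d)$ times. Then w.h.p.\ $G\cup F$ is Hamiltonian, where $F\sim G_{n,2}$.
\end{thm}

After an overview and some notation, Section~\ref{sec:prelim} gathers our tools. Sections~\ref{sec:one} and~\ref{sec:two} contain the two phases of the proof of Theorem~\ref{thm:digraph}, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:main}(ii).

\subsection{Proof Overview}

We start from an obstruction found in \cite{DK}. Let $G$ be bipartite, with a small side $A$ of about $dn/\Delta$ vertices of degree $\Delta$. A Hamilton cycle must omit one edge of $F[A]$ for each cycle of $F$ that misses $A$. There are about $\lambda=d^2n/\Delta^2$ such edges and, near the threshold, about $\frac14\log n$ such cycles.

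For bounded $d$ there is a further loss. Some edges of $F[A]$ have an end that alternating paths from the short cycles can reach only through other edges of $F[A]$. Such edges can be used only by joining several of them into a chain, and a chain pays for just one cycle. Packing disjoint chains is a matching problem in a sparse random graph. We solve it by the leaf removal method of Karp and Sipser \cite{KS}, in message-passing form (see \cite{ZM,BLS}), and obtain $\gamma_d\lambda$ chains. An interpolation argument shows that no other $G$ does worse.

The division into two phases, and the use of branching families of paths, follow Cooper and Frieze \cite{CF} and \cite{HLMM}. In Phase~I we find an alternating cycle through each cycle of $F$ that is not long. Paths that step from a vertex to a selected neighbor branch reliably, but they may exhaust $G$ after $O(n/\Delta)$ steps in total. We therefore also grow paths in the opposite direction. These may die out from almost every starting vertex, so we start from many vertices and repeatedly discard half of them.

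Phase~I also prepares many spare alternating cycles, without revealing where they lie on the long cycles of $F$. In Phase~II we reveal their positions one at a time, and each has a good chance of merging some cycles. This replaces the second moment argument of \cite{HLMM} and covers $d=1$.

\subsection{Notation}

We write $\ell=\log n$ for the natural logarithm, and $\Po(\mu)$ for the Poisson law with mean $\mu$. We view $G\cup F$ as a multigraph with \emph{$G$-edges} and \emph{$F$-edges}. A path or cycle is \emph{alternating} if it uses the two kinds in turn. To \emph{switch} along an alternating cycle is to delete its $F$-edges from the current $2$-factor and add its $G$-edges. When $d$ is fixed we write $c=2d$, and implicit constants may depend on $d$ and $\eps$. Rounding is ignored where it does not matter. The concentration inequalities we use can be found in \cite{JLR}.

\section{Preliminaries}\label{sec:prelim}

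We begin with the cycle structure of $F$.

\begin{lem}\label{lem:cycles}
If $t\to\infty$ and $t=o(n)$, then w.h.p.\ $G_{n,2}$ has $(\frac12+o(1))\log t$ cycles of length at most $t$.
\end{lem}
\begin{proof}
The pairing model is simple with probability bounded away from zero \cite[Chapter 9]{JLR}, so we may work in it. Put $p_k=\prod_{i=0}^{k-1}\frac{2n-2i}{2n-2i-1}$, which is $1+o(1)$ for $k\le2t$. The expected number of $k$-cycles is $p_k/(2k)$. The expected number of ordered pairs of distinct cycles of lengths $j$ and $k$ is $p_{j+k}/(4jk)$. Now apply Chebyshev's inequality.
\end{proof}

The next lemma says that a small exploration cannot distinguish a union of long cycles from a single cycle.

\begin{lem}\label{lem:forest}
Let $F'$ be a uniformly random labelling of a $2$-regular graph with $m$ vertices and girth $g$. Let $H$ be a disjoint union of $k$ nontrivial paths on these labels, with $j$ edges and fewer than $g$ vertices. Then
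\[
\P[H\subseteq F']=\frac{2^k}{(m-1)(m-2)\cdots(m-j)}.
\]
\end{lem}
\begin{proof}
For a single cycle, this follows by contracting and orienting the paths. It remains to see that the number of injective homomorphisms $H\to F'$ does not depend on the cycle lengths. By M\"obius inversion, it is a fixed linear combination of the numbers of homomorphisms from quotients of $H$. Each component $Q$ of a quotient has fewer than $g$ vertices, so its image is a path. The number of homomorphisms $Q\to F'$ is therefore $m$ times the number of homomorphisms from $Q$ to the two-way infinite path that send a fixed vertex to $0$.
\end{proof}

We obtain Poisson approximations from the following coupling.

\begin{lem}\label{lem:couple}
Let $\xi_1,\dots,\xi_T$ be an adapted sequence of discrete random variables and let $\mu_1,\dots,\mu_T$ be deterministic laws. Let $\eta_i$ be the total variation distance between $\mu_i$ and the law of $\xi_i$ given the past. If $\sum_i\eta_i\to0$ in probability, then $(\xi_i)$ can be coupled to agree w.h.p.\ with independent samples from the $\mu_i$.
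\end{lem}
\begin{proof}
Use a maximal coupling at each step. For any $\zeta>0$, the probability of a disagreement at a step $j$ with $\sum_{i\le j}\eta_i\le\zeta$ is at most $\zeta$.
\end{proof}

Finally, we describe the packing problem that produces $\gamma_d$.

\begin{definition}[Chains]\label{def:chain}
Let $\lambda>0$ and let $\Pi$ be a finite measure on $(0,\infty]$. Take a Poisson process of intensity $\lambda\,\Pi\otimes\Pi$, and regard each of its elements as a \emph{pair} of \emph{points} carrying the two coordinates as \emph{weights}. A point is \emph{finite} or \emph{infinite} according to its weight. Independently, join any two finite points in different pairs by a \emph{link} with probability $1-e^{-tt'/(2\lambda)}$, where $t,t'$ are their weights.

A \emph{chain} is a sequence $v_1v_1',\dots,v_rv_r'$ of $r\ge1$ distinct pairs, each written in either order, such that $v_1$ and $v_r'$ are infinite and $v_i'v_{i+1}$ is a link for all $i<r$. Let $\nu(\lambda,\Pi)$ be the maximum number of disjoint chains.
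\end{definition}

For $\theta\ge0$ put $\psi_\Pi(\theta)=\int(1-e^{-\theta t})\,d\Pi(t)$, where $e^{-\theta\cdot\infty}=0$ even if $\theta=0$. Let $\Pi_d$ be the law of $c$ times the size of a Galton--Watson tree with $\Po(c)$ offspring, and write $\psi=\psi_{\Pi_d}$. Then $\psi(0)>0$ and
\begin{equation}\label{eq:psi}
\psi(\theta)=1-e^{-c(\theta+\psi(\theta))}.
\end{equation}

\begin{lem}[Packing lemma]\label{lem:packing}
Fix $d\ge1$, let $\lambda\to\infty$, and let $\Pi$ vary with $\lambda$.
\begin{enumerate}[label=(\roman*)]
\item If $\psi_\Pi\ge(1-o(1))\psi$ uniformly, then w.h.p.\ $\nu(\lambda,\Pi)\ge(\gamma_d-o(1))\lambda$.
\item If $\psi_\Pi\le(1+o(1))\psi$ uniformly, then w.h.p.\ $\nu(\lambda,\Pi)\le(\gamma_d+o(1))\lambda$.
\end{enumerate}
\end{lem}

The proof is deferred to Section~\ref{sec:packing}.

\section{Phase I: Finding alternating cycles}\label{sec:one}

Let $G,d,\eps$ be as in Theorem~\ref{thm:digraph}, and put $\Delta=(1-\eps)\Delta^*(n,d)$. Let $D$ be the digraph with an arc from each vertex to each neighbor that it selects. Fix one out-neighbor $f(v)$ of every vertex $v$.

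A cycle of $F$ is \emph{short} if its length is at most $\sqrt n\,\ell^6$, \emph{long} if its length exceeds $n/\ell^7$, and \emph{medium} otherwise. We condition on the cycle lengths. By Lemma~\ref{lem:cycles} we may assume that there are $K=(\frac14+o(1))\ell$ short cycles and $O(\ell)$ medium ones. Reveal the set $V_0$ of vertices on these cycles. Let $U$ be its complement and let $m=|U|$. Note that $|V_0|=O(n/\ell^6)$.

\subsection{Growing large collections of paths}

Let $H$ be the graph formed by the edges of $F[U]$ revealed so far. We reveal edges only by \emph{expanding} a vertex $p\in U\setminus V(H)$, which means revealing its two $F$-neighbors. We say that these two vertices are \emph{hit}. A vertex of $U$ becomes \emph{used} when it is expanded, hit, placed on a path, or explicitly reserved. Until then it is \emph{fresh}. An arc of $D$ is \emph{lost} unless both of its ends are fresh.

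All paths and cycles that we construct are alternating and have $n^{o(1)}$ vertices. Each of their $F$-edges in $U$ comes from an expansion that hit two vertices outside $V(H)$, and so lies in a three-vertex component of $H$. A path or cycle is \emph{spoiled}, and is discarded, if a later expansion hits one of its vertices or one of these components. The only exception is a hit that we use to join two paths.

\begin{definition}[Arms and fans]
An \emph{arm} is an alternating path that starts and ends with a $G$-edge and whose last vertex lies in $U\setminus V(H)$. Its first vertex is its \emph{root} and its last vertex is its \emph{tip}. A \emph{fan} at $r$ is a family of arms with root $r$ and distinct tips. Its \emph{size} is the number of its arms when it is built.
\end{definition}

We abort the algorithm in any of the following cases.
\begin{enumerate}[label=(A\arabic*)]
\item There are more than $n^{0.62}$ expansions or more than $n^{0.65}$ used vertices.
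\item More than $n/\ell^4$ arcs are lost at a time when we are applying Lemma~\ref{lem:forward} or~\ref{lem:backward}.
\item More than half of the arms of some fan are spoiled.
\end{enumerate}
Aborting does not count as failure in the intermediate lemmas. We bound its probability in the proof of Lemma~\ref{lem:phase1}. By Lemma~\ref{lem:forest} and (A1), the following hold conditionally on the past.
\begin{enumerate}[label=(E\arabic*)]
\item An expansion hits a given vertex with probability at most $3/n$, and two given vertices with probability $O(n^{-2})$.
\item For $x\in U\setminus V(H)$ with $x\ne p$, the expansion of $p$ hits $x$ together with a fresh vertex with probability $(2+O(n^{-1/3}))/m$.
\item A given set of $n^{o(1)}$ vertices is hit in the future with probability at most $n^{-1/3}$. In particular, this bounds the probability that a given path is ever spoiled.
\end{enumerate}

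Our first lemma follows the arcs of $D$ forwards.

\begin{lem}[Forward growth]\label{lem:forward}
Let $s\le n^{0.6}$. Starting from an arm $r\,f(r)$ and making $O(s)$ expansions, we can build a fan of size $s$ at $r$ with failure probability $O(\ell^{-3})$. This uses $O(s)$ vertices.
\end{lem}
\begin{proof}
Expand the tip $p$ of an arm, hitting $x_1,x_2$. If $x_1,x_2,f(x_1),f(x_2)$ were distinct and fresh, replace the arm by its two extensions along $p\,x_i\,f(x_i)$. Otherwise discard it. By (E1) and (A2), the latter has probability $O(\ell^{-4}+\Delta/n)=O(\ell^{-4})$. Run this for $k=\lceil\log_2s\rceil+1$ generations. Each of the $2^k$ potential arms is missing or spoiled with probability $O(k\ell^{-4})$, and Markov's inequality finishes the proof.
\end{proof}

Following arcs backwards loses far fewer arcs, but we cannot prescribe the root.

\begin{lem}[Backward growth]\label{lem:backward}
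Suppose we have $\frac12\sqrt n\,\ell^5$ one-edge arms with distinct tips and with roots in a set $R$ that contains no tip. With $O(n^{0.6}\ell)$ expansions, we can build a fan of size $n^{0.6}$ at some vertex of $R$ with failure probability $O(\ell^{-3})$. A vertex $v$ becomes used in this process only if $v$ or $f(v)$ is hit.
\end{lem}
\begin{proof}
Given $y\ge\frac12\sqrt n\,\ell^5$ arms, form a new generation as follows. Expand the tip $p$ of each unspoiled arm in turn. If the vertices $x_1,x_2$ that it hits were fresh, extend the arm along $p\,x_i\,v$ for $i=1,2$ and every fresh $v\in f^{-1}(x_i)$.

One expansion produces at most $2\Delta$ arms. By (A2), all but $o(n)$ vertices $v$ have both $v$ and $f(v)$ fresh. So (E1) and (E2) show that the conditional mean number of arms produced is between $2-o(1)$ and $3$. The conditional variance is thus at most $6\Delta$. By Chebyshev's inequality for martingales, the total is within $y/10$ of the sum of the conditional means, except with probability $O(\Delta/y)=O(\ell^{-5})$. By (E3), at most $y/100$ of the old and new arms are spoiled, except with probability $O(n^{-1/3})$. We therefore obtain at least $1.5y$ new arms, and we keep exactly this many.

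Whenever we have at least $2n^{0.6}$ arms and more than one root, split the set of roots as evenly as possible in two, and keep a part that carries at least half of the arms. After $O(\ell)$ generations a single root remains.
\end{proof}

\begin{lem}[Joining fans]\label{lem:join}
Given vertex-disjoint fans of sizes $s,s'$ with $ss'\ge n\ell^2$, we can join the tips of two arms, one from each fan, by an $F$-edge. This takes at most $s$ expansions and has failure probability at most $e^{-\ell^2/4}$.
\end{lem}
\begin{proof}
Expand the tips of unspoiled arms of the first fan until an expansion hits the tip of an unspoiled arm of the second together with a fresh vertex. By (A3) and (E2) we have at least $s/2$ attempts, each with conditional success probability at least $s'/(2n)$.
\end{proof}

\subsection{Exploring around the vertices of large degree}\label{sec:explore}

We now find the structure of Definition~\ref{def:chain} inside $G\cup F$. This subsection is used again in Section~\ref{sec:sharp}, and in it $\Delta$ may be any number of order $\sqrt{n/\ell}$.

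The input is a set $A$ of fresh vertices, a set $N(a)$ of fresh $G$-neighbors outside $A$ for each $a\in A$, and a set $E_0$ of arcs of $D$ between fresh vertices outside $A$. Put $w(a)=|N(a)|$ and define $\sigma$ by $\sum_aw(a)=\sigma dm$. We assume the following for some $\tau=n^{1/2-o(1)}$.
\begin{enumerate}[label=(C\arabic*)]
\item No vertex lies in more than $d$ of the sets $N(a)$, we have $\tau\le w(a)\le\Delta$ for all $a$, and $\sigma\ge\ell^{-5}/d$.
\item All in-degrees in $E_0$ are at most $\tau\ell^{-30}$, and $1-2|E_0|/m=(1+o(1))\sigma^2$.
\end{enumerate}
It follows that $\sigma\le1$ and $|A|=n^{1/2+o(1)}$. Set
\[
\lambda=\frac{d^2m}{\Delta^2},\qquad h=\frac{|A|\Delta}{\sigma dm},\qquad c_a=\frac{c\,w(a)}{\Delta}.
\]
Then $\lambda=\Theta(\ell)$ and $1\le h\le n^{o(1)}$. Let $Z=n^{o(1)}$ be a parameter tending to infinity, and put $M=4h^2\lambda Z$.

The conditional law of $F$ is invariant under permutations of $A$. We may therefore generate $F$ from a graph $\tilde F$ with the same law by randomly relabelling the vertices of $A$, which we call \emph{slots} in $\tilde F$. To do this, take a uniformly random ordering $a_1,a_2,\dots$ of $A$, independent of $\tilde F$, and give the label $a_i$ to the $i$-th slot that we \emph{inspect}. Put $X=\bigcup_{i\le M}N(a_i)$, so that $|X|\le n^{1/2+o(1)}$.

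\paragraph{Step 1: clusters.}
Reserve all slots and put them in a queue. Each slot starts its own \emph{cluster}. While the queue is nonempty, remove a vertex $p$ from it and expand $p$ in $\tilde F$. Fresh vertices that are hit join the cluster of $p$, and queued vertices that are hit leave the queue.
\begin{itemize}
\item If both hit vertices were fresh, call them \emph{exits}. Every fresh $E_0$-out-neighbor of these two exits is reserved, and joins both the queue and the cluster of $p$.
\item If one hit vertex was fresh and the other, $p'$, was in the queue, call $pp'$ a \emph{junction}.
\end{itemize}
Thus each exit is joined to the slot of its cluster by an alternating path that starts and ends with an $F$-edge. A junction between two clusters gives such a path between their slots.

\begin{claim}\label{cl:queue}
W.h.p.\ all clusters have size $n^{o(1)}$, Step~1 makes $(1+o(1))|A|/\sigma^2$ expansions, and the number of junctions is $J=(1+o(1))h^2\lambda$.
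\end{claim}
\begin{proof}
The first $2|A|/\sigma^2$ expansions lose $O(|A|\sigma^{-2}\tau\ell^{-30})=o(\sigma^2n)$ arcs of $E_0$. Each of these expansions adds at most $2d$ vertices to the queue. The two hit vertices share an out-neighbor, or are joined by an arc, with probability $O(\Delta/n)$. By (E2) and (C2), the conditional mean number of vertices added is therefore $1-(1+o(1))\sigma^2$. A queued vertex is hit with probability $O(n^{-1/3})$.

By Azuma's inequality, w.h.p.\ the queue has length $|A|-\sigma^2i+o(|A|)$ after $i$ expansions, uniformly until it empties. This gives the number of expansions. By (E2), the conditional probabilities of creating a junction then sum to
\[
(1+o(1))\,\frac2m\cdot\frac{|A|^2}{2\sigma^2}=(1+o(1))h^2\lambda.
\]
Chebyshev's inequality for martingales gives the estimate for $J$.

If more than $k$ vertices of a cluster are expanded, then the first $k$ of these expansions added at least $k$ vertices to the queue. By Azuma's inequality this has probability $e^{-\Omega(\sigma^4k)}$. Take $k=\ell^{22}$ and a union bound.
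\end{proof}

Fix an integer $T=\alpha|A|/\sigma$, with $\alpha\to1$, such that w.h.p.\ Step~1 makes at least $T$ expansions. An exit is \emph{early} if it comes from one of the first $T$ expansions. Let $k_i$ be the number of early exits in $N(a_i)$.

Call an expansion in Step~1 \emph{special} if it hits a vertex that is used or lies in $X$. It \emph{involves} the cluster of the expanded vertex and any cluster that it hits.

\begin{claim}\label{cl:special}
W.h.p.\ the following hold.
\begin{enumerate}[label=(\alph*)]
\item At most $n^{0.1}$ vertices of $X$ lie in a cluster or in two of $N(a_1),\dots,N(a_M)$.
\item There are at most $n^{0.16}$ special expansions, and no cluster is involved in two of them. Each hits only one vertex that is used or lies in $X$. That vertex was not in the expanding cluster, and it is not in two of $N(a_1),\dots,N(a_M)$.
\end{enumerate}
Moreover, $(a_i,k_i)_{i\le M}$ can be coupled to agree w.h.p.\ with independent copies of $(a,k)$, where $a$ is uniform in $A$ and, given $a$, we have $k\sim\Po(\alpha hc_a)$.
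\end{claim}
\begin{proof}
The labels are independent of Step~1. A given vertex lies in $X$ with probability at most $dM/|A|=n^{-1/2+o(1)}$, and in two of the sets with probability at most $n^{-1+o(1)}$. The clusters have $n^{1/2+o(1)}$ vertices in total, so (a) follows from Markov's inequality.

Now condition on $a_1,\dots,a_M$. Each expansion is special with probability $O(n^{-0.35})$, which gives the bound $n^{0.16}$. As long as this bound and the bound on cluster sizes hold, the clusters already involved in a special expansion contain at most $n^{0.16+o(1)}$ vertices. The probability that one of these clusters is involved again, by expanding or by being hit, is therefore at most
\[
n^{0.16+o(1)}\,n^{-0.35}+n^{1/2+o(1)}\,n^{-0.84+o(1)}=o(1).
\]
By (E1), each of the other events excluded in (b) has probability $O(n^{-0.7})$ per expansion.

While (a) holds, (E1) and (E2) show that the increment of $(k_1,\dots,k_M)$ in one expansion is within total variation distance $n^{-5/6+o(1)}$ of a vector of independent $\Po(2w(a_i)/m)$ variables. Apply Lemma~\ref{lem:couple}, noting that $2Tw(a)/m=\alpha hc_a$. Finally, since $M^2=o(|A|)$, the labels can be coupled with independent uniform ones.
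\end{proof}

From now on we assume the conclusions of these two claims.

\paragraph{Step 2: weights.}
Each junction joins two clusters. We call their slots \emph{points}, and let these two points form a \emph{pair}. For each of the $2J$ points $v$ in turn, grow a tree of slots from $v$ in breadth-first order. When we inspect a slot and find the label $a_i$, its children are the $k_i$ slots whose clusters have an early exit in $N(a_i)$. Stop when the tree is exhausted or $Z$ of its slots have been inspected. By Claim~\ref{cl:special}(b), no slot occurs twice in these trees.

Let $w_v$ be the sum of $w(a)$ over the labels found in the tree of $v$. Give $v$ the weight $t_v=\infty$ if $Z$ slots were inspected, and $t_v=cw_v/\Delta$ otherwise. Then inspect all remaining slots, and identify slots with their labels.

Let $Y_v$ be the set of fresh vertices that lie in exactly one of $N(a_1),\dots,N(a_M)$, with the corresponding label found in the tree of $v$. Reserve these vertices. The sets $Y_v$ are disjoint, and $w_v-n^{0.1}\le|Y_v|\le w_v$.

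Every $y\in Y_v$ is the tip of an arm with root $v$. Indeed, we can pass from a slot to any of its children by taking a $G$-edge to the relevant exit and then following the alternating path inside the child's cluster. A final $G$-edge leads to $y$.

\paragraph{Step 3: links.}
Go through the finite points $v$ in order, and expand the vertices of $Y_v$ one at a time, skipping those already hit. Link $v$ to a later finite point $v'$ in another pair if one of these expansions hits a vertex of $Y_{v'}\setminus V(H)$ together with a fresh vertex. Let $\nu^*$ be the maximum number of disjoint chains in the resulting system of pairs and links.

\begin{lem}[Exploration lemma]\label{lem:explore}
W.h.p.\ $\nu^*\ge(\gamma_d-o(1))\lambda$. If $\min_aw(a)=(1-o(1))\Delta$, then w.h.p.\ also $\nu^*\le(\gamma_d+o(1))\lambda$.
\end{lem}
\begin{proof}
Consider a Galton--Watson tree in which each node receives an independent uniform label $a\in A$ and has $\Po(\alpha hc_a)$ children. Let $t^*$ be the sum of $c_a$ over its nodes. Let $\mathcal L$ be the law of the variable that equals $t^*$ if the tree has fewer than $Z$ nodes, and $\infty$ otherwise. The weights in Step~2 are computed from the sequence $(a_i,k_i)$. By Claim~\ref{cl:special}, they agree w.h.p.\ with the first $2J$ terms of a sequence of independent samples from $\mathcal L$.

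Condition on Steps~1 and~2. By (E1), w.h.p.\ Step~3 hits at most $n^{0.1}$ vertices of $X$. Compare the link indicators produced by a vertex of $Y_v$ with independent Poisson variables of means $2w_vw_{v'}/(m|Y_v|)$. By (E2), the total variation distance is at most $n^{-5/6+o(1)}$ for an expanded vertex and $n^{-1/2+o(1)}$ for a skipped one. These errors sum to $o(1)$. By Lemma~\ref{lem:couple}, the links agree w.h.p.\ with independent links of probabilities
\[
1-e^{-2w_vw_{v'}/m}=1-e^{-t_vt_{v'}/(2\lambda)}.
\]
So our system consists of the first $J$ pairs in a sequence of independent pairs with independent links. If $\beta\to0$ slowly enough, then w.h.p.\ $J$ lies between two Poisson variables with means $(1\pm\beta)^2h^2\lambda$, chosen independently of this sequence. Adding pairs cannot decrease the number of disjoint chains. Hence, in this coupling, w.h.p.
\[
\nu(\lambda,(1-\beta)h\mathcal L)\le\nu^*\le\nu(\lambda,(1+\beta)h\mathcal L).
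\]
By Lemma~\ref{lem:packing}, it remains to compare $\psi_{h\mathcal L}$ with $\psi$.

Fix $\theta\ge0$ and put $y^*=\alpha h(1-\E e^{-\theta t^*})\le\alpha\psi_{h\mathcal L}(\theta)$. Restricting the expectation to trees of bounded height shows that $y^*$ is the limit of the iterates, started at $\alpha h$, of the increasing map
\[
g(y)=\frac{\alpha h}{|A|}\sum_{a\in A}\bigl(1-e^{-c_a(\theta+y)}\bigr).
\]
Thus $y^*\ge y$ whenever $g(y)\ge y\ge0$. By concavity, each summand is at least $\frac{w(a)}{\Delta}(1-e^{-c(\theta+y)})$, so $g(y)\ge\alpha(1-e^{-c(\theta+y)})$.

Fix $\zeta\in(0,1)$ and let $z=c(\theta+\psi(\theta))\ge c\psi(0)>0$. The ratio $(1-e^{-(1-\zeta)z})/(1-e^{-z})$ exceeds $1-\zeta$ and tends to $1$ as $z\to\infty$. Its infimum over $z\ge c\psi(0)$ therefore exceeds $1-\zeta$. By \eqref{eq:psi}, for large $n$ and all $\theta$,
\[
g\bigl((1-\zeta)\psi(\theta)\bigr)\ge\alpha\bigl(1-e^{-(1-\zeta)z}\bigr)\ge(1-\zeta)\psi(\theta).
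\]
This gives $\psi_{h\mathcal L}\ge(1-o(1))\psi$ uniformly, and proves the lower bound.

If $\min_aw(a)=(1-o(1))\Delta$, then $h\to1$ and the offspring law tends to $\Po(c)$. For each fixed $j$, the probability that the tree has $j$ nodes tends to $\Pi_d(\{cj\})$, and such a tree has weight at most $cj$. Hence $\psi_{h\mathcal L}\le\psi+o(1)$ uniformly. As $\psi\ge\psi(0)>0$, the upper bound follows.
\end{proof}

\subsection{Eliminating short and medium cycles}

A \emph{bridge} is an alternating path that starts and ends with an $F$-edge, together with a fan of size $\sqrt n\,\ell^9$ at each end. The two fans must be disjoint, and must meet the path only in their roots. Each short cycle will consume one bridge.

\begin{lem}[Bridge lemma]\label{lem:bridge}
Suppose that at most $n/\ell^5$ arcs are lost. Then w.h.p.\ we can build $K$ disjoint bridges from the fresh vertices, with at most $n^{1/2+o(1)}$ further expansions and used vertices.
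\end{lem}
\begin{proof}
Delete from $D$ the lost arcs and the $O(n^{0.6})$ arcs whose tail has in-degree at least $n^{0.4}$. The resulting digraph $D'$ has $(d-o(1))m$ arcs. Let $w(v)$ be the in-degree of $v$ in $D'$, and put $\tau_j=\sqrt n\,\ell^{-30j}$.

Suppose first that $\sum_{v:\,w(v)>\tau_1}w(v)\le n/\ell^5$. Choose a fresh vertex $p$ with $f(p)$ fresh, reserve both, and expand $p$. Let $x$ be one of its neighbors. With probability $1-O(\ell^{-4})$, both hit vertices were fresh and $f(x)$ is still fresh. Applying Lemma~\ref{lem:forward} at $p$ and at $x$ turns $px$ into a bridge. Doing this $K$ times has failure probability $O(\ell^{-2})$ and uses $O(\sqrt n\,\ell^{10})$ vertices. The number of lost arcs stays at $O(n/\ell^5+\sqrt n\,\ell^{10}\tau_1)=O(n/\ell^5)$, so (A2) does not occur.

Otherwise, choose $1\le j\le\log\ell$ such that the vertices with $\tau_{j+1}<w(v)\le\tau_j$ have total in-degree $o(n)$. Put $\tau=\tau_j$ and $A=\{v:w(v)>\tau\}$, and let $N(a)$ be the in-neighborhood of $a$ in $D'$. No arc of $D'$ starts in $A$, and (C1) holds.

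There are $(d(1-\sigma)-o(1))m$ arcs of $D'$ whose head has in-degree at most $\tau_{j+1}$. If possible, let $E_0$ consist of $\lfloor(1-\sigma^2)m/2\rfloor$ of them. Since
\[
d(1-\sigma)\ge\tfrac12(1-\sigma^2)+\tfrac12(1-\sigma)^2,
\]
this can be impossible only if $\sigma=1-o(1)$, and then we take $E_0=\emptyset$. In both cases (C2) holds.

Run Steps~1--3 with $Z=2\sqrt n\,\ell^9/\tau$. We have $\gamma_d\lambda=(1+o(1))\ell/(4(1-\eps)^2)$, so Lemma~\ref{lem:explore} w.h.p.\ gives $K$ disjoint chains. In each chain, replace every pair by the alternating path through its junction. Replace every link $vv'$ by an $F$-edge between $Y_v$ and $Y_{v'}$ that created it, together with the arms to the two ends of this edge. This gives an alternating path between two infinite points. Each infinite point $v$ has $w_v\ge Z\tau$, so the arms to the vertices of $Y_v$ that have not been hit supply a fan of the required size.

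These pieces are disjoint as required, since the trees use distinct clusters and the sets $Y_v$ are disjoint. By Claim~\ref{cl:special}(b), the $F$-edges taken from clusters lie in three-vertex components at the end of Step~1. By (E3), w.h.p.\ no later expansion hits one of the at most $M$ clusters concerned, or one of the $n^{o(1)}$ components used for links.
\end{proof}

We can now state the outcome of Phase~I.

\begin{lem}[Cycle elimination lemma]\label{lem:phase1}
W.h.p.\ we can reveal $F[V_0]$ and a subgraph $H\subseteq F[U]$ with at most $n^{0.65}$ vertices, learning nothing else about $F[U]$, and find the following vertex-disjoint alternating cycles, each of length $n^{o(1)}$:
\begin{enumerate}[label=(\roman*)]
\item for each short or medium cycle $C$, a cycle $Q_C$ that contains one $F$-edge of $C$ and has all its other vertices in $U$;
\item $n^{0.01}$ cycles inside $U$, called \emph{switchers}.
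\end{enumerate}
Each of them has at least two $F$-edges, and all their $F$-edges in $U$ lie in distinct three-vertex components of $H$.
\end{lem}
\begin{proof}
Regard $F$ as a uniformly random labelling of a fixed $2$-regular graph. In that graph, fix one edge on each short cycle and $k=\sqrt n\,\ell^5$ disjoint oriented edges on each medium cycle. For each medium cycle, reveal the set of labels of the $k$ tails, but not which tail has which label. Also choose and reserve $2n^{0.01}$ disjoint uniformly random $k$-subsets of $U$. Call all these sets \emph{root sets}, and let $V_1$ be their union together with $V_0$.

For a root set $R$, the variable $|f^{-1}(R)|$ has mean $k$ and variance at most $k\Delta$, while $\E|f^{-1}(R)\cap V_1|=O(k\ell^{-6})$. So with probability $1-O(\ell^{-5})$ we can reserve $k/2$ vertices $y\in f^{-1}(R)\setminus V_1$, which give arms $f(y)\,y$. Make these reservations for all root sets, and then apply Lemma~\ref{lem:backward} to each root set.

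On each medium cycle we now have a fan at the tail of a fixed edge. Reveal the head of that edge, and both ends of the fixed edge of each short cycle. Call these $O(\ell)$ vertices \emph{starts}. Given $V_0$ and the root sets, the starts are uniformly random distinct vertices of $V_0$ outside the root sets, independent of the expansions so far.

We claim that w.h.p.\ the vertices $f(b)$, for starts $b$, are distinct and fresh. Two starts have the same image with probability $O(\Delta/n)$, and $f(b)\in V_1$ with probability $O(\ell^{-6})$. If $f(b)$ was reserved as a tip, then $f(f(b))$ lies in a root set. This is impossible if $f(f(b))=b$, and has probability $O(n^{-0.4})$ otherwise. Finally, $f(b)$ or $f(f(b))$ has been hit with probability $O(n^{-1/3})$. This proves the claim, and we reserve the arms $b\,f(b)$.

For each medium cycle $C$, build a fan of size $n^{0.45}$ at its start by Lemma~\ref{lem:forward}. Joining it to the backward fan by Lemma~\ref{lem:join} gives $Q_C$. For each root set in $U$, expand the root of its fan and let $b$ be one of the two neighbors. With probability $1-O(\ell^{-4})$, both hit vertices were fresh and $f(b)$ is fresh. The same two lemmas then give a switcher. Each of these constructions fails with probability $O(\ell^{-3})$. So w.h.p.\ we succeed for all medium cycles and for at least half of the root sets in $U$.

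Next, build a fan of size $\sqrt n/\ell^7$ at each of the $2K$ starts on short cycles, using Lemma~\ref{lem:forward}. We count the arcs lost up to this point. Forward growth has used $O(n^{0.46}+\sqrt n/\ell^6)$ vertices, each incident with at most $\sqrt n$ arcs. A given vertex lies in $V_0$, or is used for any other reason, with probability $O(\ell^{-6})$. By Markov's inequality, w.h.p.\ at most $n/\ell^5$ arcs are lost. Hence (A2) has not occurred, and Lemma~\ref{lem:bridge} gives a bridge for each short cycle $C$. Joining the two fans of $C$ to the two fans of its bridge by Lemma~\ref{lem:join} gives $Q_C$.

We have made $O(n^{0.61}\ell)$ expansions, each of which uses $O(1)$ vertices in expectation, and at most $n^{0.52}$ other vertices were reserved. So w.h.p.\ (A1) does not occur. There are $O(n^{0.01})$ fans, root edges, bridge paths and completed cycles. By (E3) and Markov's inequality, w.h.p.\ (A3) does not occur and none of these edges, paths and cycles is spoiled.

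The cycles are disjoint because each piece was built from fresh vertices. Their $F$-edges in $U$ lie in distinct components because a three-vertex path cannot contain two disjoint edges. To finish, reveal the rest of $F[V_0]$.
\end{proof}

\subsection{Packing computations}\label{sec:packing}

Here we prove Lemma~\ref{lem:packing}. The first claim reduces it to the case $\Pi=\Pi_d$.

\begin{claim}\label{cl:compare}
If $\psi_\Pi\ge\psi_{\Pi'}$ on $[0,\infty)$, then $\nu(\lambda,\Pi)$ stochastically dominates $\nu(\lambda,\Pi')$.
\end{claim}
\begin{proof}
Fix a system of pairs and links. Adding one pair increases the maximum number of disjoint chains by $0$ or $1$. Let $p(t,t')$ be the probability of an increase when we add a pair $vv'$ with weights $t,t'$ and random links.

Condition on $t'$ and the links at $v'$. If $t=\infty$ gives no increase, then neither does any finite $t$, since a chain through $vv'$ can be cut off at $v$. Suppose instead that $t=\infty$ gives an increase. A chain through a finite $v$ uses exactly one link at $v$. So for finite $t$ there is an increase exactly when $v$ is linked to a certain set $S$ of finite points, which does not depend on $t$. For every $t\in(0,\infty]$, the probability of an increase is then $1-e^{-\theta t}$, where $2\lambda\theta$ is the total weight of $S$.

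It follows that $\int p(t,t')\,d\Pi(t)\ge\int p(t,t')\,d\Pi'(t)$ for all $t'$. Since $p$ is symmetric, $\iint p\,d\Pi\,d\Pi\ge\iint p\,d\Pi'\,d\Pi'$.

Let $\nu_s$ be the maximum number of disjoint chains when the pairs have intensity $\lambda(s\,\Pi\otimes\Pi+(1-s)\,\Pi'\otimes\Pi')$. Differentiating the Poisson probabilities gives
\[
\frac{d}{ds}\P[\nu_s\ge k]=\lambda\,\E\Bigl[\mathbf 1_{\{\nu_s=k-1\}}\Bigl(\iint p\,d\Pi\,d\Pi-\iint p\,d\Pi'\,d\Pi'\Bigr)\Bigr]\ge0.\qedhere
\]
\end{proof}

Next we recall leaf removal on a finite graph $\Gamma$, whose matching number we denote by $\mu(\Gamma)$. At round $0$, both directions of every edge are \emph{undecided}. At round $r+1$, a directed edge $(u,v)$ is \emph{free} if all $(x,u)$ with $x\ne v$ are blocked at round $r$. It is \emph{blocked} if some such $(x,u)$ is free at round $r$. By induction, decisions never change. Let $\Phi_r$ be the number of vertices with a free incoming edge at round $r$, minus the number of edges that are then free in both directions.

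\begin{claim}\label{cl:leaf}
If $\Upsilon_r$ directed edges are undecided at round $r$, then $|\mu(\Gamma)-\Phi_r|\le2\Upsilon_r$.
\end{claim}
\begin{proof}
Since $|\Phi_r-\Phi_\infty|\le\Upsilon_r$, it suffices to show that $\Phi_\infty\le\mu(\Gamma)\le\Phi_\infty+\Upsilon_\infty$.

Let each vertex $v$ with a free incoming edge pick a neighbor $u$ for which $(u,v)$ became free earliest. All other edges into $u$ are blocked, so $u$ can pick only $v$. Suppose that another vertex $v'$ also picks $u$, with $(u,v)$ becoming free no later than $(u,v')$. Then $(v',u)$ was blocked before that, so some edge into $v'$ was free earlier still, contradicting the choice made by $v'$. Hence the picked edges form a matching. An edge is picked twice exactly when it is free in both directions, so this matching has size $\Phi_\infty$.

Now give weight $\frac12$ to the ends of edges that are free in both directions. These ends have no other free incoming edge. Give weight $1$ to all other vertices with a free incoming edge, so that the total weight is $\Phi_\infty$. If $(u,v)$ is free and $(v,u)$ is blocked, then $v$ has two free incoming edges and weight $1$. If both directions are free, or both are blocked, then $u$ and $v$ each have weight at least $\frac12$. So the weights form a fractional vertex cover of all but at most $\Upsilon_\infty$ edges.
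\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Multiplying $\Pi_d$ by $1+o(1)$ adds or removes $o(\lambda)$ pairs w.h.p. By Claim~\ref{cl:compare}, it therefore suffices to treat $\nu=\nu(\lambda,\Pi_d)$. Changing one pair and its links changes $\nu$ by at most one. Exposing the pairs one at a time shows that w.h.p.\ $\nu=\E\nu+o(\lambda)$, so we only need the expectation.

Let $\Gamma$ be the graph on the finite points whose edges are the links and the pairs with both points finite. These pairs form a matching, and its augmenting paths correspond exactly to the chains with at least two pairs. The maximum number of disjoint augmenting paths equals $\mu(\Gamma)$ minus the size of the matching. A point is infinite with probability $\rho=\psi(0)$, so
\begin{equation}\label{eq:nu}
\E\nu=\rho^2\lambda+\E\mu(\Gamma)-(1-\rho)^2\lambda.
\end{equation}

As $\lambda\to\infty$, balls of fixed radius in $\Gamma$ converge to those of a branching process, by the usual exploration of an inhomogeneous random graph (see \cite{BJR}). In this process, a point of finite weight $t$ has a partner whose weight has law $\Pi_d$. Independently, its links lead to a Poisson process of finite weights $t'$ with intensity $tt'\,d\Pi_d(t')$. We have $\int_{t<\infty}t\,d\Pi_d=\psi'(0)<\infty$, because a supercritical tree conditioned to be finite is subcritical. By dominated convergence, expected numbers of edges with a local property can also be computed in the limit.

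In the limit, let $\theta_r^-t$ and $\theta_r^+t$ be the mean numbers of links into a point of weight $t$ that are, respectively, free and not blocked at round $r$. Let $q_r^-$ and $q_r^+$ be the probabilities that the edge from its partner is present and is, respectively, free and not blocked. Since $\psi'(\theta)=\int_{t<\infty}te^{-\theta t}\,d\Pi_d$, the rules give
\[
q_{r+1}^{\pm}=1-\psi(\theta_r^{\mp}),\qquad
\theta_{r+1}^{\pm}=\psi'(\theta_r^{\mp})\,(1-q_r^{\mp}).
\]
These sequences are monotone and bounded, and their limits satisfy $\theta^\pm=\psi'(\theta^\mp)\psi(\theta^\pm)$. Put $z^\pm=c(\theta^\pm+\psi(\theta^\pm))$ and $u(z)=(1-e^{-z})/z$. By \eqref{eq:psi}, we have $\psi(\theta^\pm)=1-e^{-z^\pm}$ and $1+\psi'(\theta^\pm)=1/(1-ce^{-z^\pm})$. The equations for the limits become
\begin{equation}\label{eq:z}
u(z^+)+e^{-z^-}=\frac1c=u(z^-)+e^{-z^+}.
\end{equation}

We claim that $z^\pm>1.8$. The function $u$ is decreasing and $u(1.8)>0.4637$, which settles the case $c\ge4$. For $c=2$ we apply \eqref{eq:z} three times:
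\begin{align*}
u(z^\pm)&<0.5<u(1.59), &&\text{so } z^\pm>1.59;\\
u(z^\pm)&>0.5-e^{-1.59}>0.296>u(3.3), &&\text{so } z^\pm<3.3;\\
u(z^\pm)&<0.5-e^{-3.3}<0.4632, &&\text{so } z^\pm>1.8.
\end{align*}
By \eqref{eq:z}, the function $u(z)-e^{-z}$ takes the same value at $z^+$ and $z^-$. Its derivative is $(e^{-z}(1+z+z^2)-1)/z^2$, which is negative for $z\ge1.8$. Hence $z^+=z^-$, so $\theta^+=\theta^-=\theta$, say, and $q^+=q^-=q=1-\psi(\theta)$.

It follows that $\E\Upsilon_r/\lambda\to0$ as $\lambda\to\infty$ and then $r\to\infty$. In the same limit, a point is finite and has a free incoming edge with probability $1-\rho-q(1-q)$. Divided by $\lambda$, the expected number of pairs that are free in both directions tends to $q^2$. The corresponding limit for links is $(\psi'(\theta)(1-q))^2=\theta^2$. By \eqref{eq:nu} and Claim~\ref{cl:leaf},
\[
\frac{\E\nu}{\lambda}\to\rho^2-(1-\rho)^2+2\bigl(1-\rho-q(1-q)\bigr)-q^2-\theta^2=\psi(\theta)^2-\theta^2.
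\]
With $x=\theta+\psi(\theta)$, this equals $2x(1-e^{-cx})-x^2$. The positive critical points of that function are the solutions of $u(cx)+e^{-cx}=1/c$. The left side is decreasing, so there is only one, and it is the maximum. By \eqref{eq:z} our $x$ is this solution, and the limit is $\gamma_d$.
\end{proof}

\section{Phase II: Merging the long cycles}\label{sec:two}

We first show that a switcher in a random position is fairly likely to merge the cycles that it meets. A double edge counts as a cycle here.

\begin{lem}\label{lem:merge}
Let $P$ and $R$ be perfect matchings on $2k$ points. Let $N$ be uniformly random among the perfect matchings for which $R\cup N$ is a single cycle. Then $P\cup N$ is a single cycle with probability at least $1/k$.
\end{lem}
\begin{proof}
We use induction, the case $k=1$ being trivial. Fix a point $x$. Its partner $y=N(x)$ is uniform among the points other than $x$ and $R(x)$. So $y\ne P(x)$ with probability at least $1-\frac1{2k-2}\ge\frac{k-1}k$. In that case, delete $x$ and $y$, match $R(x)$ with $R(y)$ in $R$, and match $P(x)$ with $P(y)$ in $P$. The rest of $N$ is uniform for the reduced $R$, and $P\cup N$ is a single cycle exactly when the reduced union is.
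\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
Condition on a successful outcome of Lemma~\ref{lem:phase1}. Call the $F$-edges in $U$ of its alternating cycles \emph{marked}. There are $n^{0.01+o(1)}$ of them.

The embedding of $H$ into the unlabelled long cycles is uniformly random. First place the components with no marked edge. If the others are then placed independently and uniformly, the probability of any overlap is at most $n^{0.01+o(1)}n^{-0.35}=o(1)$. Each of these components contains exactly one marked edge. Up to an error of $o(1)$ in total variation, we may therefore treat the positions of the marked edges as independent uniformly random oriented edges of the long cycles.

Reveal the positions of the $n^{o(1)}$ marked edges of the cycles $Q_C$. W.h.p.\ they are at pairwise distance greater than $n^{0.999}$. Switch along every $Q_C$. Each short or medium cycle is opened into a path whose ends are joined to $U$. So each cycle of the new $2$-factor contains an entire long cycle, or an entire segment between two deleted edges of a long cycle. It thus has at least $n^{0.999}$ vertices in $U$, and there are at most $n^{0.001}$ cycles.

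Now reveal the switchers one at a time. We switch along one only if this merges at least two cycles into one and leaves the others unchanged, so the bound on cycle sizes persists. Suppose that at least two cycles remain, and that the next switcher has $k$ marked edges. With probability at least $\frac12n^{-0.001}$, these edges are disjoint from each other and from all earlier marked edges, and they meet at least two cycles.

Condition on such a set $R$ of positions. The order and orientations of its edges along the switcher are still uniform, so the $G$-edges of the switcher form a matching $N$ as in Lemma~\ref{lem:merge}. Let $P$ match the two ends of each path obtained by deleting $R$ from the current $2$-factor. With probability at least $1/k=n^{-o(1)}$, switching merges all the cycles that meet $R$.

Thus, until one cycle remains, each of the $n^{0.01}$ switchers reduces the number of cycles with conditional probability at least $n^{-0.002}$. At most $n^{0.001}$ reductions are needed, so by Chernoff's inequality we w.h.p.\ reach a Hamilton cycle.
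\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By passing to subsequences, we may assume that $d$ is constant or $d\to\infty$. In the first case Theorem~\ref{thm:digraph} applies to any selection. In the second, fix $d_0$ with $(1-\eps/2)\sqrt{\gamma_{d_0}}>1-\eps$, and let each vertex independently select $d_0$ of its neighbors uniformly at random. The expected number of times a vertex is selected is at most $d_0\Delta(G)/d\le2(1-\eps)d_0\sqrt{n/\ell}$. By Chernoff's inequality, w.h.p.\ no vertex is selected more than $(1-\eps/2)\Delta^*(n,d_0)$ times. Apply Theorem~\ref{thm:digraph} to such a selection.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Again we may assume that $d$ is constant or $d\to\infty$. Split the vertices into sets $A_0$ and $B$ with
\[
|A_0|=(1+o(1))\frac{dn}{(1+\eps/2)\Delta^*(n,d)}=\Theta(\sqrt{n\ell}),
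\]
taking $|A_0|$ divisible by $d$ if $d$ is constant. The hypothesis gives $|A_0|\ge d$. Join the $i$-th vertex of $B$ to the vertices $id+1,\dots,id+d$ of $A_0$, counted modulo $|A_0|$. This graph $G$ has minimum degree $d$ and maximum degree $\Delta=(1+\eps/2+o(1))\Delta^*(n,d)$. For constant $d$ it is a disjoint union of complete bipartite graphs. Note that
\begin{equation}\label{eq:few}
\gamma_d\,\frac{|A_0|^2}{n}=\frac{(1+o(1))\,\ell}{4(1+\eps/2)^2}.
\end{equation}

Call a cycle of $F$ \emph{tiny} if its length is at most $\sqrt n/\ell^7$. By Lemma~\ref{lem:cycles}, w.h.p.\ there are $(\frac14+o(1))\ell$ tiny cycles. They have $O(\sqrt n/\ell^6)$ vertices in total, so w.h.p.\ they all lie in $B$.

Suppose that $G\cup F$ has a Hamilton cycle. Its symmetric difference with $F$ decomposes into closed alternating trails. Each tiny cycle has an edge on these trails; call one such edge from each tiny cycle \emph{chosen}. Every $G$-edge joins $A_0$ to $B$. Hence, if we ignore the $F$-edges between $A_0$ and $B$, then along each trail the edges of $F[A_0]$ alternate with the edges of $F[B]$. In particular, $F[A_0]$ has at least as many edges as there are tiny cycles.

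By Chebyshev's inequality, w.h.p.\ $F[A_0]$ has $(1+o(1))|A_0|^2/n$ edges. If $d\to\infty$, then $\gamma_d\to1$ and this contradicts \eqref{eq:few}. This is the obstruction from \cite{DK}.

Now let $d$ be constant. Define $V_0$ and $U$ as in Section~\ref{sec:one}, with all of $U$ fresh. Run the exploration of Section~\ref{sec:explore} with
\[
A=A_0\cap U,\quad N(a)=N_G(a)\cap U,\quad E_0=\emptyset,\quad Z=\ell,\quad T=|A|-n^{0.2}.
\]
W.h.p.\ $|A_0\setminus A|\le|A_0|/\ell^5$ and, by Chernoff's inequality, $w(a)=(1-o(1))\Delta$ for all $a\in A$. Then $\sigma\to1$, conditions (C1) and (C2) hold, and $M=O(\ell^2)$. The value of $T$ is admissible by Claim~\ref{cl:special}(b). Since $\lambda=(1+o(1))|A_0|^2/n$, Lemma~\ref{lem:explore} and \eqref{eq:few} show that w.h.p.\ $\nu^*$ is smaller than the number of tiny cycles.

For a finite point $v$, let $B_v$ be the union of the sets $N_G(a)$ over the labels $a$ in its tree. We check that w.h.p.\ the exploration has missed nothing, in the following sense.
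\begin{enumerate}[label=(N\arabic*)]
\item Every edge of $F[A_0]$ is a pair. If $v,v'$ are finite points in different pairs and an $F$-edge joins $B_v$ to $B_{v'}$, then $vv'$ is a link.
\item For every finite point $v$, the set $B_v$ meets no tiny cycle, and every vertex of $A_0$ with an $F$-neighbor in $B_v$ is a label in the tree of $v$.
\end{enumerate}

For (N1), note that w.h.p.\ $a_1,\dots,a_M$ lie in different components of $G$, so their neighborhoods are disjoint. An edge of $F[V_0]$ lies inside $A_0$, or joins two of these neighborhoods, with probability $O(\ell/n+(M/|A|)^2)=O(\ell^3/n)$. So w.h.p.\ there is no such edge. Also, $X$ is independent of $\tilde F$ and $|A\cup X|=n^{1/2+o(1)}$. So w.h.p.\ no five-vertex path of $F[U]$ contains three vertices of $A\cup X$.

Every used vertex either lies in $A\cup X$ or was hit from $A\cup X$. Hence the ends of an edge as in (N1) are both slots, or lie in $Y_v$ and $Y_{v'}$, and neither is hit before the first of them is expanded. For the same reason, the other vertex hit by that expansion is fresh. The edge therefore creates a junction or a link.

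For (N2), consider the vertices of $A_0$ that lie in $V_0$ or do not produce two early exits. There are $O(|A|/\ell^5)$ of them. Their $F$-neighbors in $B$, together with the vertices of the tiny cycles, form a set of size $O(|A|/\ell^5)$ that is determined before the slots are labelled. This set meets $\bigcup_{i\le M}N_G(a_i)$ with probability $O(M/\ell^5)=o(1)$. If it does not, then (N2) follows from the definition of the trees.

Return to the trails, and consider the stretch from one chosen edge to the next, which may be the same edge. Let $v_1v_1',\dots,v_rv_r'$ be its edges in $F[A_0]$, in order, so that $r\ge1$. Suppose that one of their ends $v$ is finite, and follow the trail from $v$ away from its pair. By (N2), we alternate between $B_v$ and the labels in the tree of $v$ until we reach an edge of $F[B]$, which we enter at a vertex of $B_v$.

As $B_v$ meets no tiny cycle, $v_1$ and $v_r'$ are infinite. By (N1), $v_i'v_{i+1}$ is a link whenever both points are finite. Let $j$ be least with $v_j'$ infinite, and let $i\le j$ be greatest with $v_i$ infinite. Then $v_iv_i',\dots,v_jv_j'$ is a chain. Different stretches give disjoint chains, so $\nu^*$ is at least the number of tiny cycles. This is a contradiction.
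\end{proof}

\section{Concluding remarks}

By Hall's theorem, the case $d=1$ of Theorem~\ref{thm:digraph} gives a condition that does not mention degrees. With $k=\lfloor1.72\sqrt{n/\log n}\rfloor$, it is enough that for every vertex set $S$, at least $|S|/k$ vertices have a $G$-neighbor in $S$.

Our proof uses only the invariance of $F$ under relabelling and the cycle counts of Lemma~\ref{lem:cycles}. For the graph of a random permutation conditioned to have no cycle of length one or two, these counts double, and the same argument gives the threshold $\Delta^*(n,d)/\sqrt2$. At the top of the range this agrees with the constant in \cite{DK}.

We have not determined the critical window. For fixed $d$ we expect it to have relative width of order $1/\sqrt{\log n}$, governed by the fluctuations of the numbers of short cycles and of disjoint chains.

\end{document}
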